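# Classifying Directed Graphical Models with Cycles by Projective Duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two directed graphs are algebraically equivalent if their linear Gaussian models satisfy the same polynomial equations. For acyclic graphs this is Markov equivalence. For graphs with feedback cycles no efficient test has been available. We give a randomized polynomial-time test for arbitrary directed graphs. It compares the projective duals of the two models, and more generally it decides whether two quadratic maps have the same image closure. We also show that the problem is polynomial-time equivalent to symbolic determinant identity testing, so a deterministic efficient criterion would imply circuit lower bounds. Finally, isomorphism of directed models lies in statistical zero knowledge, while inclusion of models is NP-hard.

## 1. Introduction

Let $H_k$ be the graph in which a hub exchanges arrows with each of $k$ other variables:
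$$0\rightleftarrows i,\qquad i=1,\dots,k .$$
It implies no conditional independence. Conditioning on the hub opens the path $i\to0\leftarrow j$, and otherwise $i\to 0\to j$ is open. So $H_k$ is Markov equivalent to a complete acyclic graph. In the linear Gaussian model, however, the precision matrix satisfies $K_{ij}=q_iq_j$ for distinct spokes $i,j$ and suitable numbers $q_i$. For $k=3$ this imposes no equation. For $k=4$ it imposes
$$K_{12}K_{34}=K_{13}K_{24}.$$
Once cycles are allowed, conditional independence no longer classifies the models. This paper answers the following question: *can one decide efficiently whether two arbitrary directed graphs impose the same equations?*

Roozbehani and Polyanskiy [1] attach an irreducible variety to each directed acyclic graph (DAG) and classify DAGs by comparing these varieties. Their randomized test draws a point from one variety and checks that it lies on the other. We show that this check is NP-hard for graphs with cycles. The remedy is to work with tangent hyperplanes in place of points:

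- The parametrization is quadratic, so the condition that a given hyperplane be tangent is *linear* in the parameters.
- By biduality, a variety is determined by its tangent hyperplanes.

Markov equivalence of DAGs was characterized by Verma and Pearl [2], and Richardson [3] gave a polynomial-time test for Markov equivalence of cyclic graphs. Algebraic equivalence was introduced under that name in [4]; see [5] for a survey of the algebraic questions about these models. Van Ommen [6] decides it in randomized polynomial time for bow-free *acyclic* mixed graphs, by a method that needs rational formulas for the parameters. Cyclic models generally have no such formulas.

For cyclic graphs, Améndola et al. [7] give a sufficient condition when each pair of nodes carries at most one edge. They also point out that the dimension of a general cyclic model is not understood. Ghassami et al. [8] study equality of the real models through a search over sequences of rotations, with no polynomial time bound. Jacobian matroids are used in [9] to certify that certain models differ. Recent work on structure learning [10, 11] takes algebraic equivalence, or a close relative, as the target of estimation. We know of no earlier polynomial-time test for cyclic graphs, even without two-cycles.

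The term *stress*, and the idea of studying a quadratic map through its conormal vectors, come from the work on generic global rigidity by Connelly [12] and by Gortler, Healy and Thurston [13]. The contributions here are:

- an equivalence test for all directed graphs, and for all quadratic maps;
- the exact complexity of this problem;
- bounds for the two companion problems, isomorphism and inclusion.

### 1.1 Preliminaries

A directed graph $G$ on $[n]$ has no loops but may have cycles of any length, including two. The *family* of node $j$ is $F_j=\{j\}\cup\mathrm{pa}(j)$. The model of $G$ consists of the laws of the solutions of
$$\xi=\Lambda^T\xi+\varepsilon,\qquad \varepsilon\sim N(0,\Omega).$$
Here $\Lambda$ is supported on the arcs of $G$, the matrix $I-\Lambda$ is invertible, and $\Omega$ is positive diagonal. The precision matrix of $\xi$ is
$$K=QQ^T,\qquad Q=(I-\Lambda)\Omega^{-1/2}.$$

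**Definition 1.** A *pattern* on $[k]$ is a list $\mathcal A=(A_1,\dots,A_m)$ of subsets of $[k]$. Let $V_{\mathcal A}$ be the space of complex $k\times m$ matrices whose $j$th column $q_j$ is supported on $A_j$. Set
$$\phi_{\mathcal A}(Q)=QQ^T,\qquad X_{\mathcal A}=\overline{\phi_{\mathcal A}(V_{\mathcal A})}.$$
For the pattern of families of $G$ we write $V_G$, $\phi_G$ and $X_G$.

The matrices $Q$ that come from the model form a nonempty open subset of the real points of $V_G$. Hence $X_G$ is the Zariski closure of the set of precision matrices of the model.

**Definition 2.** Graphs $G,G'$ on $[n]$ are *equivalent* if $X_G=X_{G'}$. They are *isomorphic as models* if $X_{\pi G}=X_{G'}$ for some relabelling $\pi$.

Matrix inversion is birational, so covariance matrices give the same notions. For DAGs they agree with those of [1]. For almost every parameter of $G$, the precision matrix lies on $X_{G'}$ only when $X_G\subset X_{G'}$. Thus $X_G$ is the unique model variety of least dimension through it, which is the statistical reason for this notion of equivalence (compare [10]). Inequalities are ignored. For instance, $H_3$ is equivalent to a complete DAG although it forces $K_{12}K_{13}K_{23}\ge0$.

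An *algebraic branching program* (ABP) is an acyclic graph with a source and a sink, whose edges are labelled by variables or by $-1$. It computes the sum, over source–sink paths, of the product of the labels. Integer linear forms can be simulated as labels with polynomial overhead.

*Edmonds' problem* asks whether a square matrix of integer affine forms has identically zero determinant. ABPs and such determinants can be converted into each other in polynomial time [14, 15]. So Edmonds' problem is the same as zero testing for ABPs.

We also use the Schwartz–Zippel lemma [16]. A nonzero polynomial of degree $\delta$ vanishes with probability at most $\delta/R$ when its arguments are independent and uniform in a set of size $R$.

### 1.2 Notation

- $\phi:\mathbb C^p\to\mathbb C^N$ and $\psi:\mathbb C^{p'}\to\mathbb C^N$ are polynomial maps with integer coefficients, whose image closures $X_\phi,X_\psi$ are cones.
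- A map is *quadratic* if its components are quadratic forms.
- $J_\phi(x)$ is the Jacobian, and $d_\phi=\dim X_\phi$ is its generic rank. A point $x$ is *regular* if $\operatorname{rank}J_\phi(x)=d_\phi$.
- $X^*$ is the dual variety of $X$, defined in Section 2.1, and $e_\phi=\dim X_\phi^*$.
- $D=\max(N,p,p')$. For graphs on $n$ nodes, $D\le n^2$.
- A subscript $G$ stands for $\phi_G$.
- *Generic* means on a nonempty Zariski open subset.

### 1.3 Overview of main results

**Problem 1.** Given two directed graphs, decide whether they are equivalent.

Theorem 1 reduces this to a question about generic tangent hyperplanes. Theorem 2 answers it with $O(n^6)$ arithmetic operations and arbitrarily small error. Theorems 3 and 5 show that Problem 1 and Edmonds' problem reduce to each other in deterministic polynomial time. Theorem 3 also allows one of the two models to have hidden variables and correlated errors.

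**Problem 2.** Given two directed graphs, decide whether they are isomorphic as models, or whether one model variety contains the other.

Theorem 4 places isomorphism in the class SZK. Theorem 6 shows that inclusion is NP-hard.

## 2. Main results

### 2.1 Dual varieties and stresses

Let $X\subset\mathbb C^N$ be an irreducible closed cone. Its conormal variety is
$$\operatorname{Con}(X)=\overline{\{(z,y): z\text{ a smooth point of }X,\ y\perp T_zX\}}.$$
It is irreducible. Its projection to the second factor is the *dual variety* $X^*$. The biduality theorem [17, Chapter 1] states that
$$\operatorname{Con}(X^*)=\{(y,z):(z,y)\in\operatorname{Con}(X)\},\qquad\text{and in particular}\quad X^{**}=X .$$
This includes the trivial pair $\{0\}$ and $\mathbb C^N$.

**Definition 3.** A vector $y$ is a *stress* of $\phi$ if $J_\phi(x)^Ty=0$ for some regular $x$. We write $\mathcal I_\phi$ for the set of these pairs $(x,y)$.

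**Proposition 1.** *The variety $\mathcal I_\phi$ is irreducible of dimension $p+N-d_\phi$. The map $(x,y)\mapsto(\phi(x),y)$ sends it dominantly to $\operatorname{Con}(X_\phi)$. Hence the stresses lie in $X_\phi^*$ and contain a dense open subset of it.*

*Proof.* The set $\mathcal I_\phi$ is a vector bundle of rank $N-d_\phi$ over the regular points. This gives the first claim.

Let $U$ be the dense open set of regular $x$ for which $\phi(x)$ is a smooth point of $X_\phi$. For $x\in U$, the image of $J_\phi(x)$ lies in $T_{\phi(x)}X_\phi$ and has the same dimension, so the two spaces are equal. The part of $\mathcal I_\phi$ over $U$ is dense, and it maps onto the part of $\operatorname{Con}(X_\phi)$ over $\phi(U)$. That part is dense because $\phi(U)$ contains a dense open subset of $X_\phi$. The last claim follows from Chevalley's theorem. ∎

For a quadratic map, stresses can be recognized by linear algebra. Let $M_\psi(y)$ be the Hessian of the quadratic form $\langle y,\psi(\cdot)\rangle$. It is linear in $y$, and
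$$J_\psi(x)^Ty=M_\psi(y)\,x, \tag{1}$$
since both sides are the gradient of that form at $x$. As regularity is an open condition, we obtain the following.

**Proposition 2.** *Let $\psi$ be quadratic. Then $y$ is a stress of $\psi$ if and only if a generic point of the linear space $\ker M_\psi(y)$ is regular.*

For a pattern $\mathcal A$, identify $y$ with a symmetric matrix $Y$ through the pairing $\operatorname{tr}(YK)$. The form is then $\sum_jq_j^TYq_j$. The vanishing of (1) reads
$$Y_{A_jA_j}\,q_j=0,\qquad j=1,\dots,m, \tag{2}$$
where $q_j$ is restricted to $A_j$.

### 2.2 Equations of the dual variety

The variety of a DAG is a component of the locus cut out by its conditional independence minors [1]. The graph $H_4$ shows that this fails with cycles. An analogue holds on the dual side for every graph. It is not needed for the algorithm, but it explains what a stress records.

**Proposition 3.** *Let $r_j$ be the rank of $Y_{F_jF_j}$ at a generic stress of $G$. Then $X_G^*$ is an irreducible component of*
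$$Z=\{Y:\operatorname{rank}Y_{F_jF_j}\le r_j\text{ for all }j\}.$$

*Proof.* Clearly $X_G^*\subset Z$. Take $Y\in X_G^*$ generic, and put
$$W_j=\ker Y_{F_jF_j}\subset\mathbb C^{F_j},\qquad L=\operatorname{span}\{ww^T:w\in W_j,\ j\in[n]\}.$$
By biduality, the fibre of $\operatorname{Con}(X_G)$ over $Y$ is the linear space $(T_YX_G^*)^\perp$. By Proposition 1 and (2), a dense subset of this fibre consists of matrices $\sum_j q_jq_j^T$ with $q_j\in W_j$. Thus $(T_YX_G^*)^\perp\subset L$.

A tangent vector $\dot Y$ to the $j$th rank condition satisfies $w^T\dot Yw=0$ for all $w\in W_j$. Therefore $T_YZ\subset L^\perp\subset T_YX_G^*$. So $Z$ has dimension at most $\dim X_G^*$ at $Y$, and the claim follows. ∎

### 2.3 An algebraic criterion

**Theorem 1.** *The following are equivalent:*

*(a) $X_\phi=X_\psi$.*

*(b) A generic stress of each of the two maps is a stress of the other.*

*(c) A generic stress of $\phi$ is a stress of $\psi$, and $e_\phi=e_\psi$.*

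*Proof.* If (a) holds, the dual varieties coincide, and Proposition 1 gives (b) and (c).

Conversely, if a generic stress of $\phi$ is a stress of $\psi$, then $X_\phi^*\subset X_\psi^*$ by Proposition 1. Under (b) the reverse inclusion holds as well. Under (c) these irreducible varieties have the same dimension. In both cases $X_\phi^*=X_\psi^*$, and biduality gives (a). ∎

**Example 1.** For the chain $1\to2\to3$ and generic $Q$, equations (2) leave only the multiples of $Y=E_{13}+E_{31}$.

For the reversed chain, every family block of $Y$ is zero. So (2) holds for all $Q$, and $Y$ is a stress.

For the collider $1\to3\leftarrow2$, equations (2) force the third column of $Q$ to be a multiple of the second basis vector. The Jacobian then has rank at most $4$, while the model has dimension $5$. So $Y$ is not a stress of the collider.

We next express the criterion through ranks of explicit polynomial matrices. Let $A(u)$ be a matrix of integer polynomials with generic rank $r$, and let $\Delta_A$ be a nonzero $r\times r$ minor. (The empty minor is $1$.) Cramer's rule gives a matrix $C_A(u)$, with entries zero or signed $r\times r$ minors of $A$, such that $AC_A=0$. Over any field, the columns of $C_A(u)$ form a basis of $\ker A(u)$ whenever $\Delta_A(u)\ne0$.

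Now let $\psi$ be quadratic, and proceed in three stages.

1. Apply this to $J_\phi(x)^T$, obtaining $\Delta_1(x)$ and $C_1(x)$. Put $y(x,s)=C_1(x)s$.
2. Apply it to $M_\psi(y(x,s))$, obtaining $\Delta_2(x,s)$ and $C_2(x,s)$. Put $x'(x,s,t)=C_2(x,s)t$.
3. Let $\rho(\phi,\psi)$ be the generic rank of $J_\psi(x'(x,s,t))$, and let $\Delta_3$ be a nonzero minor of that size.

Set $\Delta=\Delta_1\Delta_2\Delta_3$. If $\phi$ is also quadratic, then $\deg y\le2D$ and $\deg x'\le3D^2$, so
$$\deg\Delta\le D+2D^2+3D^3\le6D^3. \tag{3}$$

**Proposition 4.** *The map $y(x,s)$ is dominant onto $X_\phi^*$. A generic stress of $\phi$ is a stress of $\psi$ if and only if $\rho(\phi,\psi)=d_\psi$.*

*Proof.* The pairs $(x,y(x,s))$ with $\Delta_1(x)\ne0$ form a dense open subset of $\mathcal I_\phi$. This gives the first claim.

When $\Delta_2(x,s)\ne0$, the map $t\mapsto x'(x,s,t)$ parametrizes $\ker M_\psi(y(x,s))$. If $\rho=d_\psi$, this kernel contains a regular point whenever $\Delta(x,s,\cdot)\not\equiv0$. If $\rho<d_\psi$, it contains no regular point whenever $\Delta_2(x,s)\neq 0$. Each of these conditions on $(x,s)$ defines a dense open set, whose image contains a dense open subset of $X_\phi^*$. Now apply Proposition 2. ∎

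### 2.4 Randomized algorithm

To *draw* from a rational subspace, compute any basis of it. Then take a linear combination with independent coefficients uniform in $\{1,\dots,R\}$.

> **Algorithm $\mathrm{EQ}_R(\phi,\psi)$**
>
> 1. Draw $x^0\in\mathbb Q^{p'}$ and set $d=\operatorname{rank}J_\psi(x^0)$.
> 2. Draw $x\in\mathbb Q^p$.
> 3. Draw $y\in\ker J_\phi(x)^T$.
> 4. Draw $x'\in\ker M_\psi(y)$.
> 5. If $\operatorname{rank}J_\psi(x')\ne d$, return *no*.
> 6. Repeat steps 1–5 with $\phi$ and $\psi$ exchanged. If both rounds pass, return *yes*.

**Theorem 2.** *For quadratic maps $\phi,\psi$, the algorithm decides whether $X_\phi=X_\psi$ with error probability at most $38D^3/R$. It uses $O(D^3)$ arithmetic operations, and time polynomial in the input length and $\log R$.*

*In particular, equivalence of arbitrary directed graphs on $n$ nodes is in* BPP. *It is decided with $O(n^6)$ arithmetic operations and error at most $38n^6/R$.*

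*Proof.* The algorithm forms a constant number of matrices of size at most $D\times D$ and performs Gaussian elimination on them over $\mathbb Q$. This gives the running time.

Consider one round. Step 1 returns $d_\psi$ except with probability $D/R$. By (3), each of the following three events fails with conditional probability at most $6D^3/R$, given the earlier ones.

- After step 2, $\Delta(x,\cdot,\cdot)\not\equiv0$. In particular $\Delta_1(x)\ne0$. So the vector drawn in step 3 is $y(x,s)$, where $s$ is an invertible linear function of the drawn coefficients.
- After step 3, $\Delta(x,s,\cdot)\not\equiv0$. In particular $\Delta_2(x,s)\ne0$. So the vector drawn in step 4 is $x'(x,s,t)$, where $t$ is an invertible linear function of the drawn coefficients.
- After step 4, $\Delta(x,s,t)\ne0$.

When all three occur, the rank in step 5 equals $\rho(\phi,\psi)$. So, except with probability $19D^3/R$, the round passes exactly when $\rho(\phi,\psi)=d_\psi$. Proposition 4 and Theorem 1(b) complete the proof. ∎

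**Remark 1.** The theorem applies to any two models that are quadratic in the same coordinates. Examples include:

- cyclic models with some error variances tied, which is a linear condition on the diagonal of $Q$;
- tuples of precision matrices from several interventions, where the columns of untargeted nodes are shared;
- sparse factor models with uncorrelated factors, whose covariance varieties have the form $X_{\mathcal A}$.

**Remark 2.** An extension to cubic maps would solve tensor isomorphism. The map $(A,B,C)\mapsto(A\otimes B\otimes C)T$ is cubic, and two tensors have the same orbit closure only if they have the same orbit.

### 2.5 Symbolic determinants and hidden variables

**Theorem 3.** *Let the components of $\phi$ be given by ABPs, and let $\psi$ be quadratic. With an oracle for Edmonds' problem, one can decide whether $X_\phi=X_\psi$, and compute $e_\phi$, in deterministic polynomial time. In particular, both tasks can be done in randomized polynomial time.*

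*Proof.* A partial derivative of an ABP has an ABP of comparable size. Take two copies of the program, and let the differentiated edge lead from the first copy to the second. A minor of a matrix of ABPs has an ABP of polynomial size, by substitution into the program for the determinant [15].

Given a matrix of ABPs, start from the empty minor. Enlarge it by one row and one column as long as the oracle finds a nonzero enlargement. When none exists, the size of the minor is the generic rank.

We can therefore carry out the three stages of Section 2.3 and compute $\rho(\phi,\psi)$ and $d_\psi$. By Proposition 4, $e_\phi$ is the generic rank of the Jacobian of $y(x,s)$, and $e_\psi$ is found in the same way. The constructions are nested to constant depth, so all sizes remain polynomial. Apply Theorem 1(c). For the last claim, answer the oracle queries by the Schwartz–Zippel lemma. ∎

**Corollary 1.** *Let a linear Gaussian structural equation model have arbitrary cycles, correlated errors and hidden variables. One can decide in randomized polynomial time whether its observed margin is algebraically equivalent to a given directed graph.*

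*Proof.* Let $O$ be the set of observed nodes, and let $B=\operatorname{adj}(I-\Lambda)$. Consider
$$\phi(\tau,\Lambda,\Omega)=\tau\cdot\operatorname{adj}\big((B^T\Omega B)_{OO}\big).$$
This map has ABPs of polynomial size. At admissible parameters with $\tau\ne0$, it is a nonzero multiple of the observed precision matrix. The model is closed under positive scaling, so $X_\phi$ is its precision variety. Apply Theorem 3. ∎

### 2.6 Isomorphism

Isomorphism of models is at least as hard as graph isomorphism, already for DAGs. Replace each undirected edge $uv$ by $u\to\{u,v\}\leftarrow v$. Every arc then lies in a v-structure, so the resulting DAG is alone in its Markov class [2].

For an upper bound we use the following result [18]. Given circuits that sample two distributions, the promise problem of deciding whether their total variation distance is below $1/3$ or above $2/3$ lies in SZK. Moreover, SZK is closed under complement and is contained in $\mathrm{AM}\cap\mathrm{coAM}$.

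Our argument follows the protocol for graph non-isomorphism [19]. The additional ingredient is that a random stress reveals the variety and almost nothing else about the graph.

**Theorem 4.** *Deciding whether two directed graphs are isomorphic as models is in* SZK. *By [20], it is therefore not* NP*-complete unless the polynomial hierarchy collapses.*

*Proof.* We may assume that $n$ is large. For a prime $\ell$, choose $x$ uniformly in $\mathbb F_\ell^{p}$, where $p=\dim V_G$. Then choose $y$ uniformly in $\ker J_G(x)^T$, and let $\mu_G$ be the law of $y$. By (1),
$$\mu_G(y)=\ell^{-p}\sum_{x\in\ker M_G(y)}\ell^{\operatorname{rank}J_G(x)-N}.$$

Call $y$ an *$\ell$-stress* of $G$ if some $x$ in this kernel has $\operatorname{rank}J_G(x)=d_G$. In that case at least a fraction $1-D/\ell$ of the kernel has this property, and the rank is never larger than $d_G$.

Let $k_G$ be the generic corank of $M_G$ on $X_G^*$. Counting fibre dimensions of $\mathcal I_G\to X_G^*$ gives $e_G=p+N-d_G-k_G$. Hence every $\ell$-stress at which $M_G$ has corank $k_G$ satisfies
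$$(1-D/\ell)\,\ell^{-e_G}\le\mu_G(y)\le\ell^{-e_G}. \tag{4}$$

Let $G,G'$ be the input, and choose a random prime $\ell$ with $n^2$ bits. There are at most $(2n!)^2$ ordered pairs $(G_1,G_2)$ of relabellings of $G$ or $G'$. The polynomial $\Delta$ of each pair comes from three nested minors, so its coefficients have $n^{O(1)}$ bits. With probability $1-2^{-\Omega(n^2)}$, none of these polynomials vanishes identically modulo $\ell$.

Fix such a prime and put $\epsilon=6D^3/\ell$. A uniform triple $(x,s,t)$ has $\Delta\ne0$ except with probability $\epsilon$. When $\Delta_1(x)\neq0$, the vector $y(x,s)$ is uniform in $\ker J_{G_1}(x)^T$. So, except with probability $\epsilon$, a sample $y\sim\mu_{G_1}$ has the following two properties:

- $M_{G_2}(y)$ has the generic corank of $M_{G_2}$ on $X_{G_1}^*$;
- $y$ is an $\ell$-stress of $G_2$ if and only if $\rho(G_1,G_2)=d_{G_2}$.

Suppose $X_{G_1}=X_{G_2}$. Apply this to the pairs $(G_1,G_1)$ and $(G_1,G_2)$, and use (4). Outside a set of $\mu_{G_1}$-measure $2\epsilon$, we get $\mu_{G_2}(y)\ge(1-D/\ell)\mu_{G_1}(y)$. So the two laws are within distance $2\epsilon+D/\ell$.

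Let $\nu_G$ be the law of $(\ell,e_G,y)$, where $y\sim\mu_{\pi G}$ for a uniform permutation $\pi$. By Theorem 3, it can be sampled in polynomial time with negligible error. There are three cases.

- If the models are isomorphic, then $\nu_G$ and $\nu_{G'}$ are at distance $o(1)$, by the previous paragraph.
- If $e_G\ne e_{G'}$, the two laws have disjoint supports.
- Otherwise, Theorem 1(c) gives $\rho(G_1,G_2)<d_{G_2}$ for all relabellings $G_1$ of $G$ and $G_2$ of $G'$. Consider the event that $y$ is an $\ell$-stress of some relabelling of $G'$. For a prime as above, it has probability at most $n!\,\epsilon$ under $\nu_G$, and at least $1-\epsilon$ under $\nu_{G'}$. So the distance is $1-o(1)$.

This is the required reduction. ∎

## 3. Graphs that compute polynomials

For DAGs, equivalence can be read off the skeleton and the v-structures. This section shows that an efficient deterministic criterion for all directed graphs would solve Edmonds' problem. We first turn patterns into graphs.

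**Proposition 5.** *Let $\mathcal A=(A_1,\dots,A_m)$ be a pattern on $[k]$ with $A_i=\{i\}$ for $i\le k$. Let $G(\mathcal A)$ be the graph on $[m]$ with families $F_j=A_j\cup\{k+1,\dots,m\}$. Then*
$$X_{G(\mathcal A)}=\{K:K_{11}\in X_{\mathcal A}\},$$
*where $K_{11}$ is the leading $k\times k$ block.*

*Proof.* An element of $V_{G(\mathcal A)}$ consists of a block $Q_1\in V_{\mathcal A}$ above an arbitrary block $Q_2$. This gives the inclusion $\subset$.

The matrices $K$ with $K_{11}=Q_1Q_1^T$ invertible are dense in the right side. For such a $K$, the row space of $Q_1$ is nondegenerate for the standard bilinear form. So there is an $(m-k)\times m$ matrix $E$ with $EE^T=I$ and $EQ_1^T=0$. Write the complex symmetric matrix $K_{22}-K_{21}K_{11}^{-1}K_{12}$ as $BB^T$. Then
$$Q_2=K_{21}K_{11}^{-1}Q_1+BE$$
gives $QQ^T=K$. ∎

**Theorem 5.** *From an ABP computing $f$, one can construct in polynomial time directed graphs $G_0,G_1$, differing in one arc, with the following properties. The variety $X_{G_0}$ is a hypersurface. If $f=0$, then $X_{G_1}=X_{G_0}$. If $f\ne0$, then $G_1$ is equivalent to a complete DAG.*

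*Proof.* We write $f$ as a register program, in the spirit of [21], and make (2) execute it.

*Step 1: the program.* Take registers $a,b,c$, and a register $m_v$ for each vertex $v$ of the ABP. Consider the linear relations
$$a-m_v=0,\qquad a+b-c=0,\qquad x_ha-b=0,\qquad b=0,\qquad c=0, \tag{5}$$
with one of the first kind for each vertex and one of the third kind for each variable $x_h$. An *instruction* names a relation and a register in it. It overwrites that register so that the relation holds.

For an edge $u\to v$ with label $\lambda$, the sequence
$$a:=m_u,\quad b:=\lambda a,\quad a:=m_v,\quad c:=a+b,\quad b:=0,\quad a:=c-b,\quad m_v:=a$$
adds $\lambda m_u$ to $m_v$. When $\lambda=-1$, its second instruction is replaced by $c:=0$ followed by $b:=c-a$.

Start with $m_{\rm source}=z$ and all other registers zero. Process the edges in topological order of their tails. This gives a program of $T$ instructions that ends with $m_{\rm sink}=f(x)z$.

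Now replace all coefficients in (5) by arbitrary nonzero numbers. Rescaling the relations and the registers $m_v,b,c$ restores the form (5). The resulting $x_h$ is the ratio of the two coefficients of its own relation, times a factor that depends only on the three-term relation. Generic coefficients therefore give a generic point $x$.

*Step 2: the execution table.* Introduce unknowns $Y_{tr}=Y_{rt}$ for times $t=0,\dots,T$ and registers $r$. A *bundle* is a pair $(I,J)$ in which one member is a set of times and the other is a set of registers. It has its own nonzero coefficients $\theta_j$ for $j\in J$, and it imposes
$$\sum_{j\in J}Y_{ij}\theta_j=0\qquad\text{for all } i\in I. \tag{6}$$
We use the following bundles:

- $I$ is the set of registers other than $m_{\rm source}$, and $J=\{0\}$.
- For each $t\ge1$: $I$ is the set of registers not overwritten by instruction $t$, and $J=\{t-1,t\}$.
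- For each relation that is used: $I$ is the set of times at which it is used, and $J$ is its set of registers.

Row $0$ of the table is determined by the free entry $z=Y_{0,m_{\rm source}}$. The bundles of the second kind copy the unchanged registers from row $t-1$ to row $t$, with a common nonzero factor. The remaining entry of row $t$ is determined by exactly one equation of the third kind.

So the solution space is one-dimensional, and row $t$ is a nonzero multiple of the register contents after $t$ instructions. In particular,
$$Y_{T,m_{\rm sink}}=\kappa f(x)z,\qquad \kappa\ne0. \tag{7}$$

*Step 3: the pattern.* The ground set consists of the times, the registers, and one new element $\sigma$ for each bundle. A pair is *live* if it consists of a time and a register, or if it is $\{\sigma,j\}$ with $j$ in the set $J$ of the bundle of $\sigma$. Let $\mathcal A$ list all singletons, all pairs that are not live, and the set $I\cup J\cup\{\sigma\}$ for each bundle.

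Consider (2) at a matrix $Q$ whose permitted entries are all nonzero. The singletons and pairs say exactly that $Y$ has zero diagonal and is supported on live pairs. The column $q$ of a bundle gives three groups of equations:

- The equations indexed by $I$ are (6), with $\theta_j=q_j$.
- The equation indexed by $j\in J$ is $q_\sigma Y_{\sigma j}=-\sum_{i\in I}q_iY_{ij}$. It determines $Y_{\sigma j}$, which occurs in the equations of no other column.
- The equation indexed by $\sigma$ follows from the others, because
$$q_\sigma\sum_{j\in J}Y_{\sigma j}q_j=-\sum_{i\in I}q_i\sum_{j\in J}Y_{ij}q_j=0.$$

So the solution space of (2) is isomorphic to that of Step 2. At generic $Q$, its dimension is the codimension of $X_{\mathcal A}$. Hence $X_{\mathcal A}$ is a hypersurface.

Obtain $\mathcal A_0$ from $\mathcal A$ by appending $\{m_{\rm sink}\}$, and obtain $\mathcal A_1$ by appending $\{T,m_{\rm sink}\}$. Then $X_{\mathcal A_0}\subset X_{\mathcal A_1}$. The first new set adds no equation to (2). The second adds $Y_{T,m_{\rm sink}}=0$.

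If $f=0$, then by (7) both varieties are irreducible hypersurfaces, so they are equal. If $f\ne0$, the system for $\mathcal A_1$ has only the zero solution at generic $Q$, so $X_{\mathcal A_1}$ is the whole space. Take $G_i=G(\mathcal A_i)$ and apply Proposition 5. ∎

**Corollary 2.** *Equivalence of directed graphs, computation of $\dim X_G$, and Edmonds' problem are equivalent under deterministic polynomial-time Turing reductions.*

*Proof.* Combine Theorems 3 and 5, and note that $\dim X_G$ is the generic rank of $J_G$. ∎

**Remark 3.** Suppose any two equivalent graphs could be joined by polynomially many moves, each verifiable in deterministic polynomial time. Theorem 5 would then put zero testing of ABPs, and hence of arithmetic formulas, in NP. By [22], either $\mathrm{NEXP}\not\subset\mathrm{P/poly}$ or the permanent would have no arithmetic formulas of polynomial size. A characterization of this kind would therefore prove a major circuit lower bound.

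## 4. Submodels

The tests of [1, 6] establish equality through inclusions, by checking whether a sample point lies on the other variety. For graphs with cycles, both tasks are NP-hard. The construction below is related to the hardness of minimum rank completion [23], but it must also control limits.

**Theorem 6.** *It is* NP*-hard to decide whether $X_G\subset X_{G'}$, even when $G$ consists of disjoint arcs and isolated nodes. It is also* NP*-hard to decide whether a given positive definite integer matrix lies on $X_{G'}$.*

*Proof.* Satisfiability remains NP-hard when no clause repeats a variable and any two clauses share at most one variable. To see this, give each occurrence of a variable its own copy. Then tie the copies together by a cycle of at least three implications, adding unused copies if needed.

Take such a formula, with $v$ variables. Two clauses *conflict* if they share a variable with opposite signs. For each clause $i$, take two elements $a_i,b_i$. Call the following pairs *guarded*:

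- $\{a_i,b_i\}$ for every clause $i$;
- $\{a_i,b_{i'}\}$ and $\{a_{i'},b_i\}$ for every conflicting pair $i,i'$.

Let $\mathcal A$ list all singletons, all unguarded pairs, and, for each variable $x$, the set
$$A_x=\{a_i,b_i: x\text{ occurs in clause }i\}.$$
Only the columns $A_x$ contribute to guarded entries of $QQ^T$. If $i$ and $i'$ conflict through $x$, then only $A_x$ contributes to their two cross entries.

Put $G'=G(\mathcal A)$, and let $G$ be the graph on the same nodes with arcs $a_i\to b_i$. Then $X_G$ consists of the symmetric matrices supported on the diagonal and the pairs $\{a_i,b_i\}$. Let $K^0\in X_G$ have $2$ on the diagonal and $1$ on these pairs. It is positive definite.

Suppose the formula is satisfiable, and let $K\in X_G$. For each clause $i$, choose a variable $x(i)$ whose literal in that clause is true. Set
$$Q_{a_i,x(i)}=1,\qquad Q_{b_i,x(i)}=K_{a_ib_i},$$
and set all other entries of the variable columns to zero. Conflicting clauses do not both choose their shared variable, so all guarded entries are correct. Use the pair columns to correct the unguarded entries, and then the singleton columns to correct the diagonal. Proposition 5 gives $K\in X_{G'}$. Thus $X_G\subset X_{G'}$, and in particular $K^0\in X_{G'}$.

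Conversely, suppose $K^0\in X_{G'}$. The Zariski and Euclidean closures of the image of a complex polynomial map agree. So for some $Q\in V_{\mathcal A}$, every entry of $K=QQ^T$ differs from the corresponding entry of $K^0$ by less than $1/(2v)$. Then $|K_{a_ib_i}|>1/2$, so clause $i$ has a variable $x(i)$ with
$$|Q_{a_i,x(i)}Q_{b_i,x(i)}|>\frac1{2v}.$$
If two clauses chose the same variable $x$ with opposite signs, we would have
$$\frac1{4v^2}>|K_{a_ib_{i'}}K_{a_{i'}b_i}|=|Q_{a_i,x}Q_{b_i,x}|\,|Q_{a_{i'},x}Q_{b_{i'},x}|>\frac1{4v^2},$$
which is impossible. The chosen literals are therefore consistent, and they satisfy the formula. ∎

Three questions are not settled here: 1) *Is isomorphism of directed models reducible to graph isomorphism by a randomized reduction?* 2) *Is there a deterministic criterion for graphs without two-cycles?* The graphs of Theorem 5 have many two-cycles. 3) *For which classes does Corollary 1 extend to two models that both have hidden variables?*
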